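\documentclass{article}
\usepackage{fullpage,lmodern,parskip,booktabs,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{\operatorname{d}_{TV}}
\newcommand{\rv}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\scshape The random cluster graph at every edge probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random cluster graph is the Erd\H{o}s--R\'enyi graph conditioned to be a disjoint union of cliques. G\"osgens, L\"uchtrath, Magnanini, Noy and de Panafieu proved central limit theorems for its numbers of cliques and edges at fixed $p\le1/2$, and located its phase transition up to an error $\bigO(\log\log n/n)$. We treat arbitrary sequences $p=p_n$. We prove local limit theorems for both observables whenever $n^2p\to\infty$, and give necessary and sufficient conditions for the central limit theorems. We locate the transition up to an error $o(n^{-2})$ and show that its window has width $n^{-2}$ and a logistic profile. For all $p\ge1/2$, the graph is close in total variation to a mixture of the complete graph and a uniform set partition. For every $p$, with high probability it is either complete or has no clique larger than $e\log n$. This proves a conjecture of the same authors in a stronger form.

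\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 05C80; 60F05; 05A18; 11B73}
\end{abstract}

\tableofcontents

\section{Introduction}

A Bayesian method for finding communities in a network needs a prior distribution on the partitions of the vertex set. G\"osgens, L\"uchtrath, Magnanini, Noy and de Panafieu~\cite{GLMNP} identified the prior that is implicit in modularity maximisation with an Erd\H{o}s--R\'enyi null model. View a partition as a \emph{cluster graph}, in which two vertices are adjacent when they lie in the same block, or \emph{cluster}. The prior is then the law of the Erd\H{o}s--R\'enyi graph with $n$ vertices and edge probability $p$, given that it is a cluster graph. Following~\cite{GLMNP}, we call this the \emph{random cluster graph} (RCG).

The main results of~\cite{GLMNP} describe three regimes of fixed $p$. For $p<1/2$ the number of clusters is asymptotically Gaussian and of order $n/\sqrt{\log n}$. For $p>1/2$ the graph is complete with high probability. For $p=1/2$ the RCG is a uniform set partition, whose roughly $n/\log n$ blocks had been studied by Harper~\cite{Harper}, Sachkov~\cite{Sachkov} and Pittel~\cite{Pittel}. When $p$ depends on $n$, much less is known. The paper~\cite{GLMNP} finds the limiting degrees for certain polynomially small $p$, and shows that the complete graph takes over at $p=\frac12+\frac{\log n}{2n}+\bigO(\frac{\log\log n}{n})$. It leaves open the width of the transition and the structure of the graph during it. Its authors conjecture that no cluster of linear size other than the whole graph appears there. We know of no later progress on these questions.

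In this work we determine the limit laws for all sequences $p=p_n$ at once. The RCG is a Gibbs partition, but general results on such partitions, for instance~\cite{FX,Stufler}, take the weight of a block to be independent of $n$. Here it is not, and there are two obstacles. For small $p$, almost all clusters can have the same size, so that the relevant lattice distributions are nearly periodic. For $p>1/2$, the generating function of the weights diverges.

We start from the classical representation of the cluster counts as conditioned Poisson variables, see Arratia and Tavar\'e~\cite{AT}, and treat the conditioning by Fourier inversion in the manner of Holst~\cite{Holst} and Janson~\cite{Janson}. Uniformity in $p\le1/2$ comes from the classical fact that the generating function of cliques has only real zeros. For $p>1/2$ we show that the partition function is asymptotically a sum of two explicit terms, one for each phase. Formulas of this kind are familiar from first-order transitions in lattice models~\cite{BK}.

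Section~\ref{sec:results} states the results and compares them with~\cite{GLMNP}, and Section~\ref{sec:community} comments on community detection. Section~\ref{sec:exact} contains the exact representations, and Section~\ref{sec:S} studies the distribution in terms of which all our results are expressed. Sections~\ref{sec:sub} and~\ref{sec:super} treat $p\le1/2$ and $p\ge1/2$.

\subsection{Main results}\label{sec:results}

Write $N=\binom n2$, $w=p/(1-p)$ and $t=\log w$, and let $m(G)$ be the number of edges of $G$. The RCG $\rv{CG}_{n,p}$ has the law
\[
\P(\rv{CG}_{n,p}=G)=\frac{w^{m(G)}}{B_n(w)},\qquad B_n(w)=\sum_Gw^{m(G)},
\]
where $G$ ranges over the cluster graphs on $\{1,\dots,n\}$. Thus $B_n=B_n(1)$ is the Bell number. We write $\rv C_{n,p}$ for the number of clusters, $\rv M_{n,p}$ for the number of edges, $\rv D_{n,p}$ for the degree of a uniform vertex and $\rv L_{n,p}$ for the size of a largest cluster. The complete graph is $K_n$ and the standard Gaussian density is $\varphi$. The number $r\sim\log n$ is the positive solution of $re^r=n$.

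Unless stated otherwise, estimates hold for all $n$ above an absolute constant, and the constants in $\bigO$ and $\Theta$ are absolute. In particular, they do not depend on $p$. A quantity is \emph{negligible} if it is $\bigO(n^{-k})$ for each fixed $k$, with a constant depending only on $k$.

Two objects enter the statements. The first is a \emph{reference cluster size} $S$. For $p\le1/2$, let $x>0$ be the unique number for which
\begin{equation}\label{eq:S}
\P(S=j)=\frac{j\lambda_j}{n},\qquad \lambda_j=w^{\binom j2}\frac{x^j}{j!}\qquad(j\ge1)
\end{equation}
is a probability distribution. At $p=1/2$ we have $x=r$, and $S-1$ is Poisson with mean $r$. For $p>1/2$ we give $S$ the same law as at $p=1/2$. We set $s=\E S$, $v=\Var(S)$ and
\[
a_C=n\,\E\frac1S,\quad \sigma_C^2=n\Big(\E\frac1S-\frac1s\Big),\qquad
a_M=\frac{n(s-1)}2,\quad \sigma_M^2=\frac n4\Big(\E S^3-\frac{(\E S^2)^2}{s}\Big).
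\]
The second object is the \emph{weight of the complete phase},
\[
\chi=\frac{w^N}{w^N+B_nw^{\mu_n}},\qquad\text{where}\quad\mu_n=\E\rv M_{n,1/2}=N\frac{B_{n-1}}{B_n}.
\]
It equals $1/2$ at $t_c=\log B_n/(N-\mu_n)$, that is, at $p_c=(1+e^{-t_c})^{-1}$. Lemma~\ref{lem:pc} shows that
\begin{equation}\label{eq:pc}
p_c=\frac12+\frac{r-1+1/r}{2n}+\frac{r^2-\frac12\log r-1+o(1)}{2n^2}.
\end{equation}
Table~\ref{tab} gives an overview of the regimes.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Regime}&\textbf{Clusters}&\textbf{Edges}&\textbf{Degree}\\
\midrule
$n^2p\to\infty$, $p\le1/2$&Gaussian $(a_C,\sigma_C^2)$&Gaussian $(a_M,\sigma_M^2)$&$S-1$\\
$p\ge1/2$, $n^2(p_c-p)\to\infty$&as at $p=1/2$&as at $p=1/2$&Poisson $(r)$\\
$p=p_c+y/(2n^2)$&\multicolumn{3}{l}{$K_n$ with limiting probability $(1+e^{-y})^{-1}$, else as at $p=1/2$}\\
$n^2(p-p_c)\to\infty$&$1$&$N$&$n-1$\\
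\bottomrule
\end{tabular}
\caption{The limit laws of the RCG.}\label{tab}
\end{table}

\paragraph{Number of clusters.}
We say that a sequence $X_n$ \emph{obeys the central limit theorem} if $(X_n-\E X_n)/\sqrt{\Var(X_n)}$ converges in distribution to a standard Gaussian.

\begin{theorem}[Number of clusters]\label{thm:clusters}
Let $p=p_n$ be any sequence in $(0,1)$.
\begin{enumerate}[(i)]
\item We have $\P(\rv C_{n,p}=1)=\chi+\bigO(\log^4n/n)$.
\item If $n^2p\to\infty$, then
\[
\sup_{k\ge2}\Big|\sigma_C\,\P(\rv C_{n,p}=k)-(1-\chi)\,\varphi\Big(\frac{k-a_C}{\sigma_C}\Big)\Big|\longrightarrow0,
\]
where $k$ runs over the integers.
\item $\rv C_{n,p}$ obeys the central limit theorem if and only if
\[
n^2p\to\infty\qquad\text{and}\qquad 2n^2(p_c-p)-\log n\to\infty.
\]
\item For every $n$ and every $p\le1/2$, the variable $\rv C_{n,p}$ is distributed as a sum of independent Bernoulli variables.
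\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:moments} below, this contains~\cite[Theorem~1.1]{GLMNP} as the case of constant $p$, and Part~(ii) is stronger even in that case. For $p\le1/2$, Proposition~\ref{prop:llt} adds a rate of convergence. The assumption $n^2p\to\infty$ excludes only a trivial range: if $n^2p$ is bounded, the unconditioned graph is a matching with high probability, and the conditioning has no effect in the limit. Part~(iv) extends Harper's result~\cite{Harper} for $p=1/2$. It follows quickly from a theorem of Br\"and\'en and Saud Maia Leite~\cite{BS} and is not used in the other proofs.

\paragraph{Number of edges.}
The local law for the edges has the same form. Their central limit theorem breaks down slightly earlier, because $K_n$ contributes more to their variance.

\begin{theorem}[Number of edges]\label{thm:edges}
Let $p=p_n$ be any sequence in $(0,1)$.
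\begin{enumerate}[(i)]
\item If $n^2p\to\infty$, then
\[
\sup_{k\ne N}\Big|\sigma_M\,\P(\rv M_{n,p}=k)-(1-\chi)\,\varphi\Big(\frac{k-a_M}{\sigma_M}\Big)\Big|\longrightarrow0,
\]
where $k$ runs over the integers.
\item $\rv M_{n,p}$ obeys the central limit theorem if and only if
\[
n^2p\to\infty\qquad\text{and}\qquad 2n^2(p_c-p)-3\log n+2\log\log n\to\infty.
\]
\end{enumerate}
\end{theorem}

\paragraph{Means and variances.}
The next result connects the formulas for fixed $p<1/2$ with those for $p=1/2$.

\begin{theorem}[Means and variances]\label{thm:moments}
Let $p=p_n\le1/2$ with $n^2p\to\infty$. Then
\begin{align*}
\E\rv C_{n,p}&=a_C+o(\sigma_C),&\Var(\rv C_{n,p})&\sim\sigma_C^2=\Theta(nv/s^3),\\
\E\rv M_{n,p}&=a_M+o(\sigma_M),&\Var(\rv M_{n,p})&\sim\sigma_M^2=\Theta(nsv).
\end{align*}
Moreover, with $\Lambda=\sqrt{1+2|t|\log n}$, the following hold.
\begin{enumerate}[(i)]
\item If $p=n^{-o(1)}$, then $\displaystyle\E\rv C_{n,p}\sim\frac{(1+\Lambda)\,n}{2\log n}$ and $\displaystyle\E\rv M_{n,p}\sim\frac{n\log n}{1+\Lambda}$.
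\item If $p\to1/2$, then $\displaystyle\Var(\rv C_{n,p})\sim\frac{(1+\Lambda)^2\,n}{4\Lambda\log^2n}$ and $\displaystyle\Var(\rv M_{n,p})\sim\frac{n\log^2n}{\Lambda(1+\Lambda)^2}$.
\item If $p<1/2$ is fixed, then $\Var(\rv C_{n,p})=\Theta(n/\log^{3/2}n)$ and $\Var(\rv M_{n,p})=\Theta(n\sqrt{\log n})$, with constants depending on $p$.
\end{enumerate}
\end{theorem}

The change from order $n/\sqrt{\log n}$ to order $n/\log n$ is therefore gradual, and it is completed on the scale $p=1/2-c/\log n$, where $\Lambda\to\sqrt{1+8c}$. Part~(iii) corrects the order $n\log^{3/2}n$ stated for the variance of the edges in~\cite[Theorem~1.2(iii)]{GLMNP}. In the notation of the proof of Proposition~5.4 there, the difference $E_{w,4}E_{w,2}-E_{w,3}^2$ has order $\tau^{-2}$, not order one.

\paragraph{Degree distribution.}
We write $\dTV$ for the total variation distance between laws, and $\delta_z$ for the point mass at $z$.

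\begin{theorem}[Degree distribution]\label{thm:degree}
\leavevmode
\begin{enumerate}[(i)]
\item For $p\le1/2$ we have $\dTV(\rv D_{n,p},S-1)=\bigO(s/n)=\bigO(\log n/n)$.
\item For $p\ge1/2$ we have $\dTV\big(\rv D_{n,p},\,\chi\delta_{n-1}+(1-\chi)\operatorname{Poisson}(r)\big)=\bigO(\log^2n/\sqrt n)$.
\end{enumerate}
\end{theorem}

For $p\le1/2$, limit laws for the degree were obtained in~\cite[Theorems~1.3, 1.6 and~1.7]{GLMNP} at $p=1/2$, along subsequences for fixed $p<1/2$, and for particular polynomial rates. Part~(i) is a single approximation for the whole range.

\paragraph{The near-critical regime.}
For $q\in(0,1)$, let $p_n(q)$ be the value of $p$ at which $\P(\rv C_{n,p}=1)=q$. Let $\mathcal U_n$ be the uniform distribution on cluster graphs, that is, the law of $\rv{CG}_{n,1/2}$.

\begin{theorem}[The critical window]\label{thm:window}
For all $p\ge1/2$,
\[
\dTV\big(\rv{CG}_{n,p},\ \chi\delta_{K_n}+(1-\chi)\,\mathcal U_n\big)=\bigO\Big(\frac{\log^2n}{\sqrt n}\Big).
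\]
For fixed $q\in(0,1)$,
\[
p_n(q)=\frac12+\frac{r-1+1/r}{2n}+\frac1{2n^2}\Big(r^2-\frac12\log r-1+\log\frac q{1-q}+o(1)\Big).
\]
\end{theorem}

This reduces the error $\bigO(\log\log n/n)$ of~\cite[Theorem~1.5]{GLMNP} to $o(n^{-2})$, which is the precision needed to see the dependence on $q$. Our last result rules out clusters of intermediate size.

\begin{theorem}[Largest cluster]\label{thm:largest}
For all $p\in(0,1)$ and $u\ge0$,
\[
\P(er+u<\rv L_{n,p}<n)=\bigO\Big(e^{-u}+\frac{\log^2n}{n}\Big).
\]
In particular, $\sup_p\P(e\log n<\rv L_{n,p}<n)\to0$.
\end{theorem}

Clusters of size exactly $n-1$ were excluded in~\cite[Proposition~7.3]{GLMNP}, and the extension to all linear sizes is conjectured after that proposition. The constant $e$ cannot be lowered, as the case $p=1/2$ shows~\cite[Theorem~10]{AT}. The term $\log^2n/n$ is also sharp: by~\eqref{eq:isolate} below, $\P(\rv L_{n,p_c}=n-1)\sim e^2\log^2n/(2n)$.

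\subsection{Consequences for community detection}\label{sec:community}

By~\cite[Theorem~1.8]{GLMNP}, choosing the resolution parameter of modularity amounts to choosing $p$ in the prior $\rv{CG}_{n,p}$. Theorem~\ref{thm:moments} shows how to tune this prior to small communities. If $d\to\infty$ and $d\le\log n$, the choice $t=-2(\log n-d)/d^2$ makes the expected size of the community of a vertex asymptotic to $d$. By Theorem~\ref{thm:largest}, there is no such tuning for large communities, since no value of $p$ makes a proper community of size above $e\log n$ likely. This concerns only the prior. It does not conflict with the good detection results reported in~\cite{GLMNP} for near-critical $p$, which concern the posterior.

\section{Exact representations of the random cluster graph}\label{sec:exact}

In Sections~\ref{sec:exact}--\ref{sec:sub} we assume $p\le1/2$, so that $w\le1$. The generating function of cliques, including the empty one, is then the entire function
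\[
F(z)=\sum_{j\ge0}w^{\binom j2}\frac{z^j}{j!}.
\]
It satisfies $F'(z)=F(wz)$. Hence~\eqref{eq:S} gives
\begin{equation}\label{eq:pgf}
xF(wx)=n,\qquad\E z^{S-1}=\frac{F(wxz)}{F(wx)}.
\end{equation}

\subsection{Conditioned Poisson variables}

Let $Y_1,Y_2,\dots$ be independent Poisson variables with means $\lambda_1,\lambda_2,\dots$, and let $T=\sum_jjY_j$. Then $\E T=n$ and $\Var(T)=ns$. Let $\rv C^{(j)}_{n,p}$ be the number of clusters of size $j$. The following relation is standard~\cite{AT}.

\begin{lemma}\label{lem:poisson}
The sequence $(\rv C_{n,p}^{(j)})_{j\ge1}$ has the law of $(Y_j)_{j\ge1}$ given $T=n$. Moreover,
\[
B_n(w)=n!\,x^{-n}e^{F(x)-1}\,\P(T=n),\qquad\E\rv C^{(j)}_{n,p}=\lambda_j\frac{\P(T=n-j)}{\P(T=n)}.
\]
\end{lemma}

\begin{proof}
Let $\sum_jjc_j=n$. The cluster graphs with $c_j$ clusters of size $j$ for each $j$ have total weight
\[
n!\prod_j\frac1{c_j!}\bigg(\frac{w^{\binom j2}}{j!}\bigg)^{c_j}=n!\,x^{-n}e^{F(x)-1}\,\P(Y_j=c_j\text{ for all }j).
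\]
This gives the first two claims. The third follows from $\E[Y_jh(Y_j)]=\lambda_j\E h(Y_j+1)$, valid for bounded $h$.
\end{proof}

\subsection{Real zeros}

We use two classical facts going back to Laguerre; see~\cite{PS}, and~\cite{Eremenko} for the first. For $0<w<1$, all zeros of $F$ are real and negative. If a real polynomial $\sum_kc_ku^k$ has only real zeros, then so does $\sum_kc_ku^k/k!$.

For $w<1$ the function $F$ has order zero, so Hadamard's theorem gives
\begin{equation}\label{eq:product}
F(z)=\prod_{i\ge1}(1+\alpha_iz),\qquad\alpha_i>0,\qquad\sum_i\alpha_i=F'(0)=1.
\end{equation}
Substituting this in~\eqref{eq:pgf} proves the next lemma.

\begin{lemma}\label{lem:bernoulli}
For $w<1$, the variable $S-1$ is distributed as a sum of independent Bernoulli variables with means $\gamma_i=\alpha_iwx/(1+\alpha_iwx)$.
\end{lemma}

For the number of clusters we use the following special case of a recent result.

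\begin{theorem}[Br\"and\'en and Saud Maia Leite {\cite[Theorem~4.4]{BS}}]\label{thm:BS}
Let $f(z)=e^{\gamma z}\prod_i(1+\alpha_iz)$ with $\gamma,\alpha_i\ge0$ and $\sum_i\alpha_i<\infty$. Then, for every $n$, the coefficient of $z^n$ in $1/(1-u(f(z)-1))$ is a real-rooted polynomial in $u$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}(iv)]
Theorem~\ref{thm:BS} applies to $F$, by~\eqref{eq:product} if $w<1$ and because $F(z)=e^z$ if $w=1$. So $\sum_ku^k[z^n](F(z)-1)^k$ has only real zeros. Hence so does
\[
\sum_k\frac{u^k}{k!}[z^n](F(z)-1)^k=\frac{B_n(w)}{n!}\,\E u^{\rv C_{n,p}}.
\]
The coefficients are nonnegative, so the zeros are nonpositive. Therefore $\E u^{\rv C_{n,p}}$ is a product of Bernoulli generating functions.
\end{proof}

\section{Asymptotics of the reference cluster size}\label{sec:S}

This section collects the estimates on $S$ that are needed later. We write $\nu_j=\P(S=j)$, $\kappa=\E(S-s)^3$ and $J=\lfloor\log^2n\rfloor$.

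\subsection{Moments and tails}

\begin{lemma}\label{lem:moments}
\leavevmode
\begin{enumerate}[(i)]
\item $|\kappa|\le v\le s-1\le r$.
\item $\P(S\ge k+1)\le e^{-r}(er/k)^k$ for all real $k\ge r$. In particular, $\sum_{j>J}j^4\lambda_j$ is negligible.
\item $\E|S-s|^k=\bigO\big(v(1+v)^{k/2-1}\big)$ for $k=2,\dots,6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w<1$. By Lemma~\ref{lem:bernoulli}, $s-1=\sum\gamma_i$, $v=\sum\gamma_i(1-\gamma_i)$ and $\kappa=\sum\gamma_i(1-\gamma_i)(1-2\gamma_i)$. This gives $|\kappa|\le v\le s-1$. Next,
\[
s-1\le\sum_i\alpha_iwx\le x,\qquad s-1\le\sum_i\log(1+\alpha_iwx)=\log F(wx)=\log\frac nx.
\]
Thus $(s-1)e^{s-1}\le n$, which proves~(i). For $z\ge1$ we have $\E z^{S-1}\le e^{(s-1)(z-1)}\le e^{r(z-1)}$. Markov's inequality with $z=k/r$ gives the bound in~(ii), and hence $j\lambda_j\le ne^{1-j}$ for $j>J$.

A cumulant of order at least two of a Bernoulli variable with mean $\gamma$ is a polynomial in $\gamma$ that vanishes at $0$ and $1$. So the cumulants of $S$ of orders $2,\dots,6$ are $\bigO(v)$. This gives~(iii) for even $k$, and the Cauchy--Schwarz inequality gives it for odd $k$.

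For $w=1$, all cumulants of $S-1$ equal $r$ and $\E z^{S-1}=e^{r(z-1)}$, so the same conclusions hold.
\end{proof}

We treat clusters and edges together. Let $f(j)=j-1$ or $f(j)=\binom j2$, so that $\sum_jf(j)\rv C^{(j)}_{n,p}$ equals $n-\rv C_{n,p}$ or $\rv M_{n,p}$. Set
\[
\beta=\frac{\E f(S)}s,\qquad g(j)=f(j)-\beta j,\qquad\sigma^2=\sum_j\lambda_jg(j)^2=n\,\E\frac{g(S)^2}{S}.
\]
The choice of $\beta$ ensures that $\sum_j\lambda_jjg(j)=0$. In the first case $g(j)=(j-s)/s$ and $\sigma=\sigma_C$. In the second case $g(j)=j(j-s-v/s)/2$ and $\sigma=\sigma_M$. Our error terms will be
\[
\eps=\sqrt{\frac{s(1+v)}{nv}}\qquad\text{and}\qquad\eps_0=\sqrt{\frac sn},\qquad\text{which satisfy}\quad n^{-1/2}\le\eps_0\le\eps.
\]

\begin{lemma}\label{lem:sigma}
We have $\sigma_C^2=\Theta(nv/s^3)$ and $\sigma_M^2=\Theta(nsv)$, and also
\[
\sigma_C^2=\frac{nv}{s^3}\big(1+\bigO(1/s)\big),\qquad\sigma_M^2=\frac{nsv}4\big(1+\bigO(1/s)\big).
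\]
For both choices of $f$, we have $\sum_j\lambda_j|g(j)|^3=\bigO(\eps\sigma^3)$.
\end{lemma}

\begin{proof}
\step{Clusters.} Separating the cases $S\ge s/2$ and $S<s/2$ shows that $1/S\le2/s+4(S-s)^2/s^2$. Since $1+v\le s$, Lemma~\ref{lem:moments}(iii) yields
\begin{equation}\label{eq:negative}
\E\frac{|S-s|^k}{S}=\bigO\Big(\frac{v(1+v)^{k/2-1}}s\Big)\qquad(k=3,4).
\end{equation}
The identity $\frac1S=\frac1s-\frac{S-s}{s^2}+\frac{(S-s)^2}{s^2S}$, together with $|\kappa|\le v$ and the case $k=4$, gives
\[
\frac{s^2\sigma_C^2}{n}=\E\frac{(S-s)^2}S=\frac vs+\bigO\Big(\frac v{s^2}\Big).
\]
By Cauchy--Schwarz, this expectation is at least $v^2/\E[S(S-s)^2]=v^2/(sv+\kappa)\ge v/(s+1)$. The case $k=3$ of~\eqref{eq:negative} gives $\sum_j\lambda_j|g(j)|^3=\bigO(nv\sqrt{1+v}/s^4)=\bigO(\eps\sigma_C^3)$.

\step{Edges.} Here
\[
\frac{4\sigma_M^2}n=\E\big[S(S-s-v/s)^2\big]=sv+\kappa-\frac{v^2}s.
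\]
The last expression lies between $(s-2)v$ and $(s+1)v$, and the middle one is at least $v$ because $S\ge1$. This proves the claims on $\sigma_M^2$. Finally, as $(v/s)^3\le v$,
\[
\sum_j\lambda_j|g(j)|^3=\frac n8\E\big[S^2|S-s-v/s|^3\big]=\bigO\Big(n\,\E\big[(s^2+(S-s)^2)(|S-s|^3+v)\big]\Big).
\]
By Lemma~\ref{lem:moments}, this is $\bigO(ns^2v\sqrt{1+v})=\bigO(\eps\sigma_M^3)$.
\end{proof}

\subsection{Frequent cluster sizes}

To rule out periodicity, we need several consecutive cluster sizes that occur often. The ratios
\begin{equation}\label{eq:ratio}
\frac{\nu_{j+1}}{\nu_j}=\frac{xw^j}j
\end{equation}
decrease in $j$, so $(\nu_j)$ is log-concave. Let $\ell$ be an index that maximises $\nu_j$. By Chebyshev's inequality, the at most $5\sqrt s$ integers within distance $2\sqrt s$ of $s$ carry mass at least $3/4$. Together with $\nu_\ell(\ell-s)^2\le v\le s$, this gives
\begin{equation}\label{eq:mode}
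\nu_\ell\ge\frac1{7\sqrt s},\qquad|\ell-s|\le3s^{3/4},\qquad\ell=\bigO(\log n).
\end{equation}

\begin{lemma}\label{lem:ranges}
\leavevmode
\begin{enumerate}[(a)]
\item If $w\le1/n$, then $\lambda_1=\Theta(n)$ and $s=\bigO(1)$, and each of $\lambda_2$, $\sum_{j\ge2}j^4\lambda_j$ and $nv$ is $\Theta(n^2w)$.
\item If $1/n<w\le n^{-1/2}$, then $\lambda_1,\lambda_2\ge n^{1/3}$.
\item If $n^{-1/2}<w\le1$, then $\ell\ge2$, $\nu_{\ell\pm1}\ge w\nu_\ell/2$ and $\lambda_{\ell-1},\lambda_\ell,\lambda_{\ell+1}\ge n^{1/3}$.
\end{enumerate}
Consequently $\eps=\bigO\big((n^2p)^{-1/2}+n^{-1/7}\big)$, and $\sigma_C,\sigma_M\to\infty$ if $n^2p\to\infty$.
\end{lemma}

\begin{proof}
Since $\nu_1=x/n$ and $\nu_2=x^2w/n$ are at most one, we have $x\le x_0:=\min\{n,\sqrt{n/w}\}$. We also use that $v\ge\frac12\min\{\nu_j,\nu_{j+1}\}$ for every $j$.

Suppose $w\le n^{-1/2}$. Then $xw^2\le1$, so~\eqref{eq:ratio} gives $\nu_j\le\nu_2/(j-1)!$ for $j\ge2$. Hence $1\le\nu_1+2\nu_2\le3x/x_0$, and $x_0/3\le x\le x_0$. In range~(a) we have $x_0=n$, so $\nu_1=\Theta(1)$ and $\nu_2=\Theta(nw)$. The claims follow, using $v\le\E(S-1)^2=\bigO(\nu_2)$. In range~(b) we have $x_0=\sqrt{n/w}$, so $\lambda_1\ge n^{3/4}/3$ and $\lambda_2\ge n/18$.

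Suppose $w>n^{-1/2}$. If $\ell=1$, then $1\ge\nu_2/\nu_1=xw=n\nu_1w$, which contradicts~\eqref{eq:mode}. So $\ell\ge2$ and
\begin{equation}\label{eq:sandwich}
\frac{xw^\ell}\ell\le1\le\frac{xw^{\ell-1}}{\ell-1}.
\end{equation}
The left side is at least $w/2$ times the right side. Hence $\nu_{\ell\pm1}\ge w\nu_\ell/2$, and~(c) follows from~\eqref{eq:mode}.

In ranges~(b) and~(c) we obtain $nv\ge n^{1/3}/2$. The last assertions now follow from $\eps^2\le s^2/(nv)$, the bound $s\le r+1$ and Lemma~\ref{lem:sigma}.
\end{proof}

\subsection{Explicit asymptotics}

\begin{lemma}\label{lem:explicit}
Let $p=n^{-o(1)}$ and $\Lambda=\sqrt{1+2|t|\log n}$. Then $s\sim2\log n/(1+\Lambda)\to\infty$. If $p\to1/2$, then $v\sim s/\Lambda$. If $p<1/2$ is fixed, then $v=\Theta(1)$, with constants depending on $p$.
\end{lemma}

\begin{proof}
We are in range~(c), and $|t|=o(\log n)$. By~\eqref{eq:sandwich}, $\log x=\log\ell+|t|\ell+\bigO(|t|+1/\ell)$. Insert this in $n\nu_\ell=x^\ell w^{\binom\ell2}/(\ell-1)!$. Stirling's formula and~\eqref{eq:mode} give
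\[
\log n=\ell+\tfrac12|t|\ell^2+\bigO(|t|\ell+\log\log n).
\]
This forces $\ell\to\infty$, and then $H(\ell)\sim\log n$ for $H(u)=u+|t|u^2/2$. Since $H(cu)\ge cH(u)$ for $c\ge1$ and $u>0$, the number $\ell$ is asymptotic to the positive root of $H(u)=\log n$. That root is $2\log n/(1+\Lambda)$. Hence $1+|t|\ell\sim\Lambda$, and $s\sim\ell$ by~\eqref{eq:mode}.

Now let $p\to1/2$, and put $\omega=(|t|+1/\ell)^{-1/2}$. Then $\omega\to\infty$, $\omega^2\le\ell$ and $\omega^2\sim s/\Lambda$. Fix $A>0$. For $|k|\le A\omega$, equations~\eqref{eq:ratio} and~\eqref{eq:sandwich} give, with constants depending on $A$,
\[
\log\frac{\nu_{\ell+k+1}}{\nu_{\ell+k}}=\log\frac{xw^\ell}{\ell}-|t|k-\log\Big(1+\frac k\ell\Big)=-\frac k{\omega^2}+\bigO(\omega^{-2}).
\]
Summing, $\nu_{\ell+k}/\nu_\ell=\exp(-k^2/(2\omega^2)+o(1))$ uniformly in this range. By log-concavity, it follows that $\nu_{\ell+k}/\nu_\ell\le e^{-|k|/(3\omega)}$ for all $|k|\ge\omega$. By dominated convergence, the first two moments of $(S-\ell)/\omega$ tend to $0$ and $1$. Thus $v\sim\omega^2$.

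For fixed $p<1/2$, equations~\eqref{eq:ratio} and~\eqref{eq:sandwich} give $\nu_{\ell+k}\le w^{\binom{|k|}2}\nu_\ell$ for all $k$. So $\nu_\ell$ is bounded away from zero and $v\le\E(S-\ell)^2$ is bounded. Also $v\ge\nu_{\ell+1}/2\ge w\nu_\ell/4$.
\end{proof}

\section{The sparse, subcritical and uniform regimes ($p\le1/2$)}\label{sec:sub}

We now estimate the joint characteristic function of $T$ and $X=\sum_jf(j)Y_j$, uniformly in $p\le1/2$. All limit laws in this range then follow by inversion.

\subsection{The characteristic function}

Let $a=\E X$, which is $n-a_C$ or $a_M$. Put $b=\sqrt{ns}$, $h_j=j/b$ and $g_j=g(j)/\sigma$, and define
\[
U=\sum_jh_j(Y_j-\lambda_j)=\frac{T-n}b,\qquad V=\sum_jg_j(Y_j-\lambda_j)=\frac{X-a-\beta(T-n)}\sigma.
\]
By Lemma~\ref{lem:sigma} and $\E S^2\le2s^2$,
\begin{equation}\label{eq:ortho}
\sum\lambda_jh_j^2=\sum\lambda_jg_j^2=1,\quad\sum\lambda_jh_jg_j=0,\quad\sum\lambda_jh_j^3=\bigO(\eps_0),\quad\sum\lambda_j|g_j|^3=\bigO(\eps).
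\end{equation}
For $(y,z)\in\mathbb R^2$, write $u_j=yh_j+zg_j$ and $\rho^2=y^2+z^2=\sum_j\lambda_ju_j^2$. Then
\[
\psi(y,z):=\E e^{iyU+izV}=\exp\Big(\sum_j\lambda_j(e^{iu_j}-1-iu_j)\Big).
\]
We also use the coordinates $(\theta,\eta)$ given by $y=b(\theta+\beta\eta)$ and $z=\sigma\eta$. In these coordinates,
\[
u_j=j\theta+f(j)\eta,\qquad yU+zV=\theta(T-n)+\eta(X-a).
\]
Let $\cD$ be the set of $(y,z)$ with $|\theta|,|\eta|\le\pi$. Its area is $4\pi^2b\sigma=\bigO(n^2)$.

\begin{lemma}\label{lem:cf}
There is an absolute constant $c>0$ such that, on $\cD$,
\[
\big|\psi(y,z)-e^{-\rho^2/2}\big|=\bigO\big(\eps e^{-c\rho^2}+e^{-n^{1/6}}\big).
\]
For $z=0$, the same bound holds with $\eps_0$ in place of $\eps$. Moreover, $\iint_{\mathbb R^2\setminus\cD}e^{-\rho^2/2}\,dy\,dz=\bigO(\eps)$.
\end{lemma}

\begin{proof}
We refer to the three ranges of Lemma~\ref{lem:ranges}. The letters $c_1,c_2,\dots$ denote positive absolute constants.

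\step{Recovering the angles.} Let $I=\{1,2\}$ in ranges~(a) and~(b), and $I=\{\ell-1,\ell,\ell+1\}$ in range~(c). Then $\theta$ and $\eta$ are integer combinations of the $u_j$, $j\in I$, with coefficients $\bigO(\log n)$. Indeed, $\theta=u_1$ and $\eta=u_2-2u_1$ for both choices of $f$, and in range~(c) we use
\begin{align*}
\theta+\eta&=u_{\ell+1}-u_\ell,&\eta&=\ell(\theta+\eta)-u_\ell&&\text{if }f(j)=j-1,\\
\eta&=u_{\ell+1}-2u_\ell+u_{\ell-1},&\theta&=u_{\ell+1}-u_\ell-\ell\eta&&\text{if }f(j)=\tbinom j2.
\end{align*}

\step{Decay.} We show that
\begin{equation}\label{eq:decay}
|\psi(y,z)|\le2e^{-c_1\rho^2}+e^{-n^{1/6}}\qquad\text{on }\cD.
\end{equation}
Let $\|u\|$ be the distance from $u$ to $2\pi\mathbb Z$, so that $|\theta|=\|\theta\|$ and $|\eta|=\|\eta\|$ on $\cD$. We have
\[
\Psi:=-\log|\psi(y,z)|=\sum_j\lambda_j(1-\cos u_j)\ge\frac2{\pi^2}\sum_j\lambda_j\|u_j\|^2.
\]
In range~(a), we use $|\theta|=\|u_1\|$, $|\eta|\le\|u_2\|+2\|u_1\|$ and $n^2w\le n$ to get
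\[
\rho^2\le2\theta^2\sum_j\lambda_jj^2+2\eta^2\sum_j\lambda_jf(j)^2=\bigO(n\theta^2+n^2w\eta^2)=\bigO\big(\lambda_1\|u_1\|^2+\lambda_2\|u_2\|^2\big)=\bigO(\Psi).
\]
In ranges~(b) and~(c), we may assume $\Psi\le n^{1/6}$. For $j\in I$ we have $\lambda_j\ge n^{1/3}$, and hence $\|u_j\|=\bigO(n^{-1/12})$. The first step gives $|\theta|,|\eta|=\bigO(n^{-1/12}\log n)$. Therefore $|u_j|\le\pi$, that is, $\|u_j\|=|u_j|$, for all $j\le J$. By Lemma~\ref{lem:moments}(ii), $\sum_{j>J}\lambda_ju_j^2\le1$. So $\Psi\ge2(\rho^2-1)/\pi^2$, and~\eqref{eq:decay} follows.

\step{Comparison with the Gaussian.} By~\eqref{eq:ortho} and Taylor's theorem, $\psi(y,z)=\exp(-\rho^2/2+\bigO(\eps\rho^3))$. If $\eps\rho\le c_2$ with $c_2$ small, then $|\psi-e^{-\rho^2/2}|=\bigO(\eps\rho^3e^{-\rho^2/4})$. If $\eps\rho>c_2$, then~\eqref{eq:decay} gives
\[
|\psi-e^{-\rho^2/2}|\le\frac{\eps\rho}{c_2}\big(2e^{-c_1\rho^2}+e^{-\rho^2/2}\big)+e^{-n^{1/6}}.
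\]
Both bounds have the required form. For $z=0$ the Taylor error is $\bigO(\eps_0\rho^3)$, so the same argument works with $\eps_0$.

\step{The Gaussian outside $\cD$.} Here $|\theta|>\pi$ or $|\eta|>\pi$. In range~(a), it follows that $\max\{|u_1|,|u_2|\}\ge1$, so $\rho^2\ge\min\{\lambda_1,\lambda_2\}\ge c_3nv\ge c_3\eps^{-2}$. In the other ranges, some $j\in I$ has $|u_j|\ge c_4/\log n$, so $\rho^2\ge n^{1/4}$. The integral of $e^{-\rho^2/2}$ over $\{\rho\ge\rho_0\}$ is $2\pi e^{-\rho_0^2/2}$, which is $\bigO(\eps)$ in both cases.
\end{proof}

The line $z=0$ meets $\cD$ in $|y|\le\pi b$. So the lemma implies
\begin{equation}\label{eq:line}
\int_{-\pi b}^{\pi b}(1+y^4)\,\big|\psi(y,0)-e^{-y^2/2}\big|\,dy=\bigO(\eps_0).
\end{equation}

\subsection{Degree distribution and largest cluster}

\begin{lemma}\label{lem:T}
We have $\P(T=n)=(1+\bigO(\eps_0))/\sqrt{2\pi ns}$. Uniformly in $j\ge1$, the ratio $\P(T=n-j)/\P(T=n)$ is both $\bigO(1)$ and $1+\bigO(\eps_0j/b+j^2/b^2)$.
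\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\P(T=n-j)=\frac1{2\pi b}\int_{-\pi b}^{\pi b}\psi(y,0)e^{ijy/b}\,dy\qquad(j\ge0).
\]
The first two claims follow from~\eqref{eq:line}. For the third, write $e^{ijy/b}=1+ijy/b+\bigO(j^2y^2/b^2)$. As $ye^{-y^2/2}$ is odd, \eqref{eq:line} shows that the integral of $y\psi(y,0)$ is $\bigO(\eps_0)$, while that of $y^2|\psi(y,0)|$ is $\bigO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(i)]
By Lemma~\ref{lem:poisson},
\[
\P(\rv D_{n,p}=j-1)=\frac jn\,\E\rv C_{n,p}^{(j)}=\nu_j\frac{\P(T=n-j)}{\P(T=n)}.
\]
By Lemma~\ref{lem:T}, the total variation distance is $\bigO(\eps_0s/b+\E S^2/b^2)=\bigO(s/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest} for $p\le1/2$]
We may assume $u\ge1$. Let $k=er+u-1$. Lemmas~\ref{lem:poisson} and~\ref{lem:T} give $\E\rv C^{(j)}_{n,p}=\bigO(\lambda_j)$. By Lemma~\ref{lem:moments}(ii) and $ne^{-r}=r\le k$,
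\[
\sum_{j\ge k+1}\lambda_j\le\frac nk\,\P(S\ge k+1)\le\Big(1-\frac{u-1}k\Big)^k\le e^{1-u}.
\]
Hence $\P(\rv L_{n,p}>er+u)=\bigO(e^{-u})$.
\end{proof}

\subsection{Numbers of clusters and edges}

\begin{proposition}[Uniform local limit theorem]\label{prop:llt}
Let $n^{-2}\le p\le1/2$. Then
\[
\sup_{k\in\mathbb Z}\Big|\sigma_C\,\P(\rv C_{n,p}=k)-\varphi\Big(\frac{k-a_C}{\sigma_C}\Big)\Big|=\bigO(\eps),
\]
and $\E\rv C_{n,p}=a_C+\bigO(\eps\sigma_C)$ and $\Var(\rv C_{n,p})=\sigma_C^2(1+\bigO(\eps))$. The same holds for $\rv M_{n,p}$, with $a_M$ and $\sigma_M$.
\end{proposition}

For fixed $p\le1/2$, Lemma~\ref{lem:explicit} shows that the rate $\eps$ is at most of order $\sqrt{\log n/n}$.

\begin{proof}
By Lemma~\ref{lem:poisson} and the symmetry of $\varphi$, it suffices to prove the corresponding statements for $X$ given $T=n$. Inversion in $(\theta,\eta)$ and Lemma~\ref{lem:cf} give
\[
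\P(T=n,X=k)=\frac1{4\pi^2b\sigma}\iint_{\cD}\psi(y,z)e^{-iz(k-a)/\sigma}\,dy\,dz=\frac1{\sqrt{2\pi}\,b\sigma}\Big(\varphi\Big(\frac{k-a}\sigma\Big)+\bigO(\eps)\Big).
\]
Dividing by $\P(T=n)$ and using Lemma~\ref{lem:T} proves the local law.

On $\{T=n\}$ we have $X=a+\sigma V$. Differentiating $\psi$ in $z$ gives
\[
\E[Ve^{iyU}]=\psi(y,0)A_1(y),\qquad\E[V^2e^{iyU}]=\psi(y,0)\big(A_1(y)^2+A_2(y)\big),
\]
where $A_1(y)=\sum\lambda_jg_j(e^{iyh_j}-1)$ and $A_2(y)=\sum\lambda_jg_j^2e^{iyh_j}$. By~\eqref{eq:ortho} and H\"older's inequality,
\[
|A_1(y)|\le\frac{y^2}2\sum\lambda_j|g_j|h_j^2=\bigO(\eps y^2),\qquad|A_2(y)-1|\le|y|\sum\lambda_jg_j^2h_j=\bigO(\eps|y|).
\]
For $k=1,2$, the conditional moment $\E[V^k\mid T=n]$ is the integral of $\E[V^ke^{iyU}]$ over $|y|\le\pi b$, divided by that of $\psi(y,0)$. Since $\eps=\bigO(1)$ by Lemma~\ref{lem:ranges}, estimate~\eqref{eq:line} yields $\E[V\mid T=n]=\bigO(\eps)$ and $\E[V^2\mid T=n]=1+\bigO(\eps)$.
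\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By Lemma~\ref{lem:ranges} we have $\eps\to0$. The general statements thus follow from Proposition~\ref{prop:llt} and Lemma~\ref{lem:sigma}. In~(i)--(iii) we have $s\to\infty$ by Lemma~\ref{lem:explicit}. Hence $a_C=n/s+\sigma_C^2\sim n/s$, $a_M\sim ns/2$, $\sigma_C^2\sim nv/s^3$ and $\sigma_M^2\sim nsv/4$. It remains to insert the values of $s$ and $v$ from that lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:clusters}(i)--(iii) and~\ref{thm:edges} for $p\le1/2$]
Since $w\le1$, both $\chi$ and $\P(\rv C_{n,p}=1)$ are at most $1/B_n$. This gives Theorem~\ref{thm:clusters}(i). If $n^2p\to\infty$, then $\eps\to0$ and $\sigma_C,\sigma_M\to\infty$. Proposition~\ref{prop:llt} then gives the local laws. Summing them over intervals of length comparable to the standard deviation, and using the moment estimates, gives the central limit theorems.

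Conversely, the RCG has no edges with probability at least $(1-p)^N$. If $n^2p$ is bounded along a subsequence, both variables therefore have an atom of non-vanishing mass along it, and there is no Gaussian limit. Finally, the conditions involving $p_c$ hold automatically for $p\le1/2$, by~\eqref{eq:pc}, which we prove next.
\end{proof}

\section{The near-critical and supercritical regimes ($p\ge1/2$)}\label{sec:super}

From now on $t\ge0$. We compare $\rv{CG}_{n,p}$ with the uniform cluster graph, whose probability and expectation we denote by $\P_0$ and $\E_0$. The symbols $\lambda_j=r^j/j!$, $Y_j$ and $T$ always refer to $p=1/2$. There $s=r+1$ and $v=r$, so Proposition~\ref{prop:llt} and Lemma~\ref{lem:sigma} give
\begin{equation}\label{eq:uniform}
\mu_n=\frac{nr}2+\bigO(r^{3/2}),\qquad\E_0(m(G)-\mu_n)^2\sim\sigma_M^2\sim\frac{nr^2}4,\qquad a_C\sim\frac nr,\qquad\sigma_C^2\sim\frac n{r^2}.
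\end{equation}

\subsection{The critical point}

Put $\xi=(N-\mu_n)(t-t_c)$, so that $\chi=(1+e^{-\xi})^{-1}$.

\begin{lemma}\label{lem:pc}
The expansion~\eqref{eq:pc} holds, and $\xi=2n^2(p-p_c)+o(1)$ uniformly for $|p-p_c|\le n^{-3/2}$. Moreover,
\begin{equation}\label{eq:isolate}
ne^{-(n-1)t_c}\sim\frac{e^2r^2}n.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=r-1+1/r$. Lemmas~\ref{lem:poisson} and~\ref{lem:T} and Stirling's formula recover the estimate of Moser and Wyman~\cite{MW},
\[
\log B_n=nA-1-\tfrac12\log r+o(1).
\]
By~\eqref{eq:uniform}, $1/(N-\mu_n)=2n^{-2}\big(1+(r+1)/n+\bigO(r^2/n^2)\big)$. Since $A(r+1)=r^2+1/r$, we obtain
\[
t_c=\frac{2A}n+\frac{2r^2-\log r-2+o(1)}{n^2}.
\]
Now~\eqref{eq:pc} follows from $p=1/2+t/4+\bigO(t^3)$, and~\eqref{eq:isolate} follows from $e^{-r}=r/n$. In the stated range of $p$ we have $dt/dp=1/(p(1-p))=4+\bigO(r^2/n^2)$, so $\xi=2n^2(p-p_c)(1+\bigO(r/n))$.
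\end{proof}

\subsection{The partition function}

For a family $\mathcal A$ of cluster graphs, let $Z_t(\mathcal A)=\sum_{G\in\mathcal A}e^{tm(G)}$, and abbreviate $\P(\rv{CG}_{n,p}\in\mathcal A)$ to $\P(\mathcal A)$. Set
\[
Q_t=B_ne^{t\mu_n},\qquad t_0=\frac{1.9\log n}n,\qquad t_1=\frac{2.2\log n}n,\qquad\Delta=\sqrt n\log^3n.
\]
Then $t_0<t_c<t_1$ and $1-\chi=Q_t/(w^N+Q_t)$. We divide the cluster graphs into three families:
\begin{itemize}
\item $\cG$ contains the graphs with a cluster of size greater than $3n/4$;
\item $\cT$ contains the graphs with all clusters of size at most $J$ and with $|m(G)-\mu_n|\le\Delta$;
\item $\cR$ contains the remaining graphs.
\end{itemize}
We estimate their weights in turn. The first estimate adapts the counting argument for large clusters in~\cite[Lemma~7.2]{GLMNP}.

\begin{lemma}\label{lem:giant}
If $t\ge t_0$, then $Z_t(\cG\setminus\{K_n\})\le2nw^{N-(n-1)}\le2n^{-4/5}w^N$. If $0\le t\le t_0$, then $Z_t(\cG)\le e^{-n}Q_t$.
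\end{lemma}

\begin{proof}
Let $t\ge t_0$ and $1\le k<n/4$. Since $B_k\le k!$, there are $\binom nkB_k\le n^k$ graphs with a cluster of size $n-k$. Each has at most $N-k(n-k)$ edges. As $k(n-k)=(n-1)+(k-1)(n-k-1)$, their total weight is at most
\[
nw^{N-(n-1)}\big(nw^{-(n-k-1)}\big)^{k-1}\le nw^{N-(n-1)}\,n^{-2(k-1)/5},
\]
where we used $1.9\cdot\frac34>\frac75$. Summing over $k$ proves the first claim. For $t\le t_0$, it follows that $Z_t(\cG)\le Z_{t_0}(\cG)\le2e^{0.95n\log n}$, whereas $Q_t\ge B_n=e^{(1+o(1))n\log n}$.
\end{proof}

\begin{lemma}\label{lem:rest}
For $0\le t\le t_1$, the ratio $Z_t(\cR)/Q_t$ is negligible.
\end{lemma}

\begin{proof}
Let $X'=\sum_{j\le J}\binom j2Y_j-\mu_n$ and $X''=\sum_{J<j\le3n/4}\binom j2Y_j$. These variables are independent. By Lemma~\ref{lem:poisson} and $\P(T=n)\ge1/n$,
\begin{equation}\label{eq:rest}
\frac{Z_t(\cR)}{Q_t}=\E_0\big[e^{t(m(G)-\mu_n)};\cR\big]\le n\,\E\big[e^{tX'};|X'|>\Delta\big]+n\,\E\big[e^{tX'}\big]\,\E\big[e^{tX''};X''>0\big].
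\end{equation}

\step{Small clusters.} Let $\theta_*=(n\log^3n)^{-1/2}$, so that $t\le\theta_*$ and $\theta_*J^2=o(1)$. We have $\E X'=\bigO(r^{3/2})$ by~\eqref{eq:uniform} and Lemma~\ref{lem:moments}(ii), and $\sum_j\lambda_jj^4=n\E S^3=\bigO(nr^3)$. For $|\theta|\le2\theta_*$, it follows that
\[
\log\E e^{\theta X'}=\theta\,\E X'+\sum_{j\le J}\lambda_j\Big(e^{\theta\binom j2}-1-\theta\tbinom j2\Big)=\bigO\big(|\theta|r^{3/2}+\theta^2nr^3\big)=\bigO(1).
\]
So $\E e^{tX'}=\bigO(1)$, and the first term in~\eqref{eq:rest} is at most $ne^{-\theta_*\Delta}\,\E e^{2\theta_*|X'|}=\bigO(ne^{-\log^{3/2}n})$.

\step{Intermediate clusters.} Let $\Sigma=\sum_{J<j\le3n/4}\lambda_je^{t\binom j2}$. Then $\E[e^{tX''};X''>0]=\P(X''=0)(e^\Sigma-1)$. Since $j!\ge(j/e)^j$, the $j$-th term of $\Sigma$ is at most $e^{j\Gamma(j)}$, where
\[
\Gamma(u)=\log\frac{er}u+\frac{t_1u}2.
\]
The function $\Gamma$ is convex, with $\Gamma(J)=-\log\log n+\bigO(1)$ and $\Gamma(3n/4)=-(0.175+o(1))\log n$. Hence $\Gamma\le-1$ on $[J,3n/4]$ and $\Sigma\le e^{-J}$. So the second term in~\eqref{eq:rest} is negligible too.
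\end{proof}

At $t=0$, the last two lemmas show that $\P_0(\cT^c)$ is negligible.

\begin{lemma}\label{lem:typical}
For $0\le t\le t_1$, we have $Z_t(\cT)=Q_t\big(1+\bigO(\log^4n/n)\big)$.
\end{lemma}

\begin{proof}
Write $\bar m=m(G)-\mu_n$. On $\cT$ we have $|t\bar m|\le t_1\Delta=o(1)$, so
\[
Z_t(\cT)/Q_t=\E_0\big[1+t\bar m+\bigO(t^2\bar m^2);\cT\big].
\]
Since $|\bar m|\le n^2$, dropping the restriction to $\cT$ causes a negligible error. Now use $\E_0\bar m=0$ and $t^2\E_0\bar m^2=\bigO(\log^4n/n)$, which holds by~\eqref{eq:uniform}.
\end{proof}

\begin{proposition}[Two phases]\label{prop:phases}
The following hold uniformly in $t\ge0$.
\begin{enumerate}[(i)]
\item $B_n(w)=(w^N+Q_t)\big(1+\bigO(\log^4n/n)\big)$. Hence $\P(\rv{CG}_{n,p}=K_n)=\chi\big(1+\bigO(\log^4n/n)\big)$.
\item $\P(\cR)$ is negligible, and $\P(\cG\setminus\{K_n\})$ is both $\bigO(\log^2n/n)$ and $\bigO(n^{-4/5}\chi+e^{-n})$.
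\item If $t>t_1$, then $\P(\cT)$ and $1-\chi$ are negligible. If $t\le t_1$, then uniformly in $G\in\cT$,
\[
\P(\rv{CG}_{n,p}=G)=\frac{1-\chi}{B_n}\Big(1+\bigO\Big(t|m(G)-\mu_n|+\frac{\log^4n}n\Big)\Big)=\frac{1-\chi}{B_n}(1+o(1)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The ratio of $nw^{N-(n-1)}$ to $w^N$ decreases in $t$, and its ratio to $Q_t$ increases in $t$. At $t_c$ both ratios equal $ne^{-(n-1)t_c}$. By~\eqref{eq:isolate},
\[
\frac{nw^{N-(n-1)}}{w^N+Q_t}\le ne^{-(n-1)t_c}=\bigO\Big(\frac{\log^2n}n\Big)\qquad\text{for all }t\ge0.
\]
By Lemma~\ref{lem:giant}, the ratio $Z_t(\cG\setminus\{K_n\})/(w^N+Q_t)$ therefore satisfies both bounds in~(ii).

For $t\le t_1$, Parts~(i) and~(ii) now follow from Lemmas~\ref{lem:rest} and~\ref{lem:typical}. Part~(iii) follows from~(i), since $w^{m(G)}=e^{t(m(G)-\mu_n)}Q_t/B_n$.

For $t>t_1$, note that $Z_t(\cT\cup\cR)/w^N$ and $Q_t/w^N$ decrease in $t$. By Lemmas~\ref{lem:rest} and~\ref{lem:typical}, both are at most
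\[
2Q_{t_1}e^{-t_1N}=e^{-(0.1+o(1))n\log n}.
\]
All claims follow in this case as well.
\end{proof}

\subsection{The critical window and the limit laws}

Proposition~\ref{prop:phases}(i) completes the proof of Theorem~\ref{thm:clusters}(i).

\begin{proof}[Proof of Theorems~\ref{thm:window} and~\ref{thm:degree}(ii)]
For $t>t_1$, both the RCG and the mixture give mass $1-\bigO(\log^4n/n)$ to $K_n$. Let $t\le t_1$. The mixture has negligible mass outside $\cT\cup\{K_n\}$, so it suffices to bound the sum of the absolute differences of the point masses over this set. By Proposition~\ref{prop:phases} and~\eqref{eq:uniform}, the sum is
\[
\bigO\Big(t_1\E_0|m(G)-\mu_n|+\frac{\log^4n}n\Big)=\bigO\Big(\frac{\log^2n}{\sqrt n}\Big).
\]
Together with Theorem~\ref{thm:degree}(i) at $p=1/2$, this also gives Theorem~\ref{thm:degree}(ii).

At $p=p_n(q)$, Theorem~\ref{thm:clusters}(i) gives $\chi\to q$, that is, $\xi\to\log\frac q{1-q}$. Since $\xi$ increases with $p$, the expansion of $p_n(q)$ follows from Lemma~\ref{lem:pc}.
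\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest} for $p>1/2$]
By Proposition~\ref{prop:phases}(ii), the families $\cR$ and $\cG\setminus\{K_n\}$ contribute $\bigO(\log^2n/n)$. By Part~(iii), the contribution of $\cT$ is either negligible or at most $2\P(\rv L_{n,1/2}>er+u)$, which we showed to be $\bigO(e^{-u})$. For the last statement of the theorem, take $u=e(\log n-r)=e\log r$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:clusters}(ii),~(iii) and~\ref{thm:edges}]
Any sequence splits into the terms with $p\le1/2$ and those with $p>1/2$. The former were treated in Section~\ref{sec:sub}, so assume $p>1/2$. Let $(\rv X,a,\sigma)$ be $(\rv C_{n,p},a_C,\sigma_C)$ or $(\rv M_{n,p},a_M,\sigma_M)$, and regard $\rv X$ as a function of the graph.

\step{Local laws.} Let $k$ differ from the value of $\rv X$ at $K_n$. By Proposition~\ref{prop:phases}(ii) and~(iii), uniformly in $k$,
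\[
\P(\rv X=k)=(1-\chi)(1+o(1))\,\P_0(\rv X=k)+\bigO(\log^2n/n).
\]
Multiply by $\sigma=\bigO(\sqrt n\log n)$ and apply Proposition~\ref{prop:llt} at $p=1/2$.

\step{Central limit theorems.} Let $\widetilde{\rv X}=(\rv X-a)/\sigma$, and let $d$ be its value at $K_n$. By~\eqref{eq:uniform}, $d^2\sim n$ for the clusters and $d^2\sim n^3/\log^2n$ for the edges. In both cases $|\widetilde{\rv X}|=\bigO(|d|\log n)$ on all cluster graphs. We show that the central limit theorem holds if and only if $\chi d^2\to0$.

If $\chi$ does not tend to zero, then $\rv X$ has an atom of non-vanishing mass along a subsequence, and both statements fail. So let $\chi\to0$, which implies $t\le t_1$ for large $n$. By Theorem~\ref{thm:window} and the case $p=1/2$, the variable $\widetilde{\rv X}$ converges to a standard Gaussian. Proposition~\ref{prop:phases}(iii), the moment estimates of Proposition~\ref{prop:llt} and the negligibility of $\P_0(\cT^c)$ give
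\[
\E[\widetilde{\rv X};\cT]=o(1),\qquad\E[\widetilde{\rv X}^2;\cT]=1+o(1).
\]
The contribution of $\cR$ to both moments is negligible. By Proposition~\ref{prop:phases}(i) and~(ii),
\[
\E[\widetilde{\rv X}^2;\cG]=(1+o(1))\chi d^2+\bigO\big(d^2\log^2n\,(n^{-4/5}\chi+e^{-n})\big)=(1+o(1))\chi d^2+o(1).
\]
Since $\P(\cG)\to0$, Cauchy--Schwarz gives $\E[\widetilde{\rv X};\cG]=o(\sqrt{1+\chi d^2})$. Thus $\Var(\widetilde{\rv X})\sim1+\chi d^2$, and
\[
\frac{\rv X-\E\rv X}{\sqrt{\Var(\rv X)}}=\frac{(1+o(1))\,\widetilde{\rv X}}{\sqrt{1+\chi d^2}}+o(1).
\]
This converges to a standard Gaussian if and only if $\chi d^2\to0$.

Finally, as $d^2\to\infty$, the condition $\chi d^2\to0$ is equivalent to $-\xi-\log d^2\to\infty$. By Lemma~\ref{lem:pc} and the monotonicity of $\xi$ in $p$, this is equivalent to $2n^2(p_c-p)-\log d^2\to\infty$. Inserting the two values of $d^2$ gives the stated conditions.
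\end{proof}

\end{document}
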